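\documentclass[letterpaper]{article}

\title{Critical graphs without large critical subgraphs:\\ a solution to a problem of Ne\v{s}et\v{r}il and R\"odl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\abs}[1]{\lvert #1 \rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
We construct, for every $k\geq 5$, arbitrarily large $k$-critical graphs in which every $(k-1)$-critical subgraph has fewer than $k^5/2$ vertices. Ne\v{s}et\v{r}il and R\"odl asked in 1973 whether a large $k$-critical graph must contain a large $(k-1)$-critical subgraph. This is known to be true for $k=4$, and our construction shows that it is false in every remaining case. In the same graphs the $j$-critical subgraphs have bounded order for all $5\leq j<k$ at once. We also obtain counterexamples of arbitrarily large girth.
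\end{abstract}

\section{Introduction}
\label{intro}

A graph may need $k$ colors even though all of its small subgraphs can be colored with fewer. It is natural to expect this behavior to be inherited: if the obstacle to coloring with $k-1$ colors is spread over the whole graph, then some obstacle to coloring with $k-2$ colors should be spread over a large part of it. The expectation is made precise by Dirac's notion of criticality.

\begin{definition}
A graph is \emph{$k$-critical} if it is not $(k-1)$-colorable, but all of its proper subgraphs are.
\end{definition}

\noindent The 3-critical graphs are the odd cycles, and for these the expectation is correct. Kelly and Kelly \cite{kk} proved that for fixed $k$ a large $k$-critical graph has a long cycle, and Voss \cite{voss} proved that it has a long odd cycle. The bounds were improved by Alon, Krivelevich and Seymour \cite{aks} and then by Shapira and Thomas \cite{st}, who found an odd cycle of length at least $\log n/(200\log k)$ in every $k$-critical graph on $n$ vertices, $k\geq 4$. Examples of Gallai \cite{gallai} show that the order $\log n$ is correct (see \cite{st}).

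In 1973, at the colloquium on finite and infinite sets in Keszthely, Ne\v{s}et\v{r}il and R\"odl posed the general problem (see \cite{st} and \cite[Chapter 5]{jt}), which we answer here in the negative: \textbf{given $k\geq 4$ and $s$, does every sufficiently large $k$-critical graph contain a $(k-1)$-critical subgraph with at least $s$ vertices?}

The results above give a positive answer for $k=4$. Shapira and Thomas record the problem as open for every $k\geq 5$, and we know of no later work deciding any of these cases. What is known for general $k$ concerns the variety and the number of the $(k-1)$-critical subgraphs. Stiebitz \cite{stieb} showed that a $k$-critical graph other than $K_k$ has one which is not complete. Ma and Yang \cite{my}, improving on Stiebitz and on Abbott and Zhou \cite{az}, showed that a $k$-critical graph on $n$ vertices has $\Omega(n^{1/(k-2)})$ of them.

\begin{definition}
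For $3\leq j<k$ and $n\geq k+2$, let $g_{j,k}(n)$ be the largest integer $s$ such that every $k$-critical graph on $n$ vertices has a $j$-critical subgraph with at least $s$ vertices.
\end{definition}

\noindent The problem asks whether $g_{k-1,k}(n)\to\infty$ as $n\to\infty$. One could hope for less, and ask only that $g_{j,k}(n)\to\infty$ when $k$ is much larger than $j$. Our main result, which is proved by an explicit construction, rules out this weaker statement too for every $j\geq 5$.

\begin{theorem}
\label{main}
For every $k\geq 5$ and $n\geq k^2+k$ there is a $k$-critical graph on $n$ vertices in which every $(k-1)$-critical subgraph has fewer than $k^5/2$ vertices, and every $j$-critical subgraph with $5\leq j<k$ has fewer than $k^{k+2}$ vertices. In particular, $g_{k-1,k}(n)$ is bounded for every $k\geq 5$.
\end{theorem}

\noindent Subgraphs are not required to be induced. A vertex-critical graph has a spanning critical subgraph of the same chromatic number, so the theorem also settles the version of the problem for vertex-critical graphs.

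Our construction resembles the method by which Pegden \cite{pegden}, building on the graphs of Toft \cite{toft} and Gy\'arf\'as, constructed dense triangle-free critical graphs. He attaches a structure to an independent set of \emph{active} vertices so as to control how many colors that set receives in a $(k-1)$-coloring, in such a way that the control is lost when any edge is deleted. Two structures with incompatible demands then combine into a $k$-critical graph. Pegden's structures force many colors onto a large active set. In Section \ref{construct} the demand is the opposite: we attach a long chain to just $k-1$ active vertices, and it forces two of them to share a color. Some links of the chain resemble the simplest of his structures, a $(k-1)$-critical graph matched to an independent set.

The new ingredient is the behavior of this chain when fewer colors are available. The chain works by passing a forced color from one end to the other, and each pair of active vertices is tested at regular intervals along the way. We show that in \emph{every} subgraph, a forced color can get past such a test only if the two vertices tested have different colors. With $k-1$ colors all the tests can succeed. With fewer colors some pair must fail, and the chain falls apart into short pieces which cannot influence one another once the active set is colored.

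These graphs contain many large cliques, but that is not essential. In Section \ref{girth} we combine them with the construction of Haj\'os \cite{hajos} to prove the following.

\begin{theorem}
\label{t.girth}
For every $k\geq 5$ and $\ell\geq 3$ there are a constant $C$ and infinitely many $k$-critical graphs of girth $>\ell$ in which every $(k-1)$-critical subgraph, and every $j$-critical subgraph with $5\leq j<k$, has at most $C$ vertices.
\end{theorem}

Some other parts of the argument are classical. Critical graphs made from cliques which are joined by bridges and attached to a vertex of high degree go back to Gallai \cite{gallai}. The use of precolored vertices to restrict the colors available elsewhere, and the greedy argument in Lemma \ref{setcolor}, are standard in list coloring (see \cite{ert}). Bounding the order of a critical graph by counting the colorings of a separating set is also a familiar device, used for example in \cite{aks,st}.

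\section{Avoiding large critical subgraphs (constructions)}
\label{construct}

Fix $k\geq 5$ and put $q=k-1$. We write $[t]=\{1,\dots,t\}$, and a $t$-coloring is a proper coloring with colors from $[t]$.

Let $A=\{a_1,\dots,a_q\}$ be an independent set, whose members we call \emph{active} as in \cite{pegden}. We attach two kinds of \emph{links} to $A$. Each link has an \emph{entry} vertex, an \emph{exit} vertex, and a \emph{type}.
\begin{itemize}
\item A \emph{relay} of type $(i,i)$ is a copy of $K_q$. Its entry and exit are two distinct vertices. The remaining $q-2$ vertices are called \emph{inner}, and are joined to $a_i$.
\item A \emph{switch} of type $(i,i')$, where $i\neq i'$, is a single vertex, which is both entry and exit. It is joined to the $q-2$ active vertices other than $a_i$ and $a_{i'}$.
\end{itemize}

To arrange the links, write out the pairs $i<i'$ from $[q]$ in lexicographic order,
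\[
1,2,\quad 1,3,\quad\dots,\quad 1,q,\quad 2,3,\quad\dots,\quad q-1,q,
\]
and repeat this list forever. The result is a sequence $\sigma_1,\sigma_2,\dots$ of period $\lambda=q(q-1)$. Each pair begins with a number smaller than the last term of the preceding pair, so we have:

\begin{observ}
\label{sequence}
For all $r$ we have $\sigma_r\neq\sigma_{r+1}$. Among any $\lambda+1$ consecutive terms of the sequence, every two distinct elements of $[q]$ occur somewhere next to each other.\qed
\end{observ}

Let $m\geq 2$ and $N=2m-1$. The \emph{chain} $W_m$ is built from $A$ and disjoint links $B_1,\dots,B_N$, where $B_{2r-1}$ is a relay of type $(\sigma_r,\sigma_r)$ and $B_{2r}$ is a switch of type $(\sigma_r,\sigma_{r+1})$. Consecutive types match, so we may write the type of $B_h$ as $(\tau_{h-1},\tau_h)$. For $1\leq h<N$ we join the exit of $B_h$ to the entry of $B_{h+1}$ by an edge $e_h$, called a \emph{connector}. Finally we join the entry of $B_1$ to $a_{\tau_0}$ and the exit of $B_N$ to $a_{\tau_N}$. These last two edges do not count as connectors. See Figure \ref{chain}.

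\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=.88,v/.style={circle,fill,inner sep=1.6pt}]
\foreach \r/\p in {0/1,1/2,2/1}{
  \node[v] (x\r) at (3.6*\r,0){};
  \node[v] (y\r) at (3.6*\r+1.8,0){};
  \node[v] (u\r) at (3.6*\r+.45,-.9){};
  \node[v] (w\r) at (3.6*\r+1.35,-.9){};
  \node (a\r) at (3.6*\r+.9,-1.9){$a_{\p}$};
  \draw (x\r)--(y\r)--(w\r)--(u\r)--(x\r)--(w\r);
  \draw (y\r)--(u\r)--(a\r)--(w\r);
}
\foreach \r/\p/\pp in {0/3/4,1/3/4,2/2/4}{
  \node[v] (s\r) at (3.6*\r+2.7,0){};
  \node (b\r) at (3.6*\r+2.35,-1.9){$a_{\p}$};
  \node (c\r) at (3.6*\r+3.05,-1.9){$a_{\pp}$};
  \draw (b\r)--(s\r)--(c\r);
  \draw[very thick] (y\r)--(s\r);
}
\node (z) at (-1,0){$a_1$};
\node (d) at (11.1,0){$\cdots$};
\draw (z)--(x0);
\draw[very thick] (s0)--(x1) (s1)--(x2) (s2)--(d);
\end{tikzpicture}
\end{center}
\caption{The first six links of the chain for $k=5$, of types $(1,1)$, $(1,2)$, $(2,2)$, $(2,1)$, $(1,1)$, $(1,3)$. Connectors are drawn thick, and repeated labels stand for the same active vertex.\label{chain}}
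\end{figure}

The vertices of the links are called \emph{structural}. Each vertex of a relay has exactly one neighbor outside it. Thus a relay together with its outgoing edges is the graph $U(K_q)$ of \cite{pegden}, a clique matched to an independent set, with $q-2$ vertices of the independent set merged into $a_i$.

\begin{observ}
\label{degrees}
The chain $W_m$ has $(m+1)k-2$ vertices. Every structural vertex has degree $q$, and $W_m-A$ is connected.\qed
\end{observ}

The next lemma is our counterpart of the main lemma of \cite{pegden}.

\begin{lemma}
\label{setcolor}
The chain $W_m$ has the following properties.
\begin{enumerate}
\item \label{p.extend} Every map $A\to[q]$ which uses at most $q-1$ colors extends to a $q$-coloring of $W_m$.
\item \label{p.force} Every $q$-coloring of $W_m$ uses at most $q-1$ colors on $A$.
\item \label{p.critical} For every edge $e$ of $W_m$, some $q$-coloring of $W_m-e$ uses all $q$ colors on $A$.
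\end{enumerate}
\end{lemma}

\begin{proof}
For part \ref{p.extend}, let $\omega$ be a color not used on $A$, and give it to every switch. In a relay of type $(i,i)$, give the color of $a_i$ to the exit if the relay is $B_1$, and to the entry otherwise. Give $\omega$ to one inner vertex, and use the other $q-2$ colors once each on the rest of the relay. No entry or exit of a relay has color $\omega$, so the connectors are properly colored. Since $B_1\neq B_N$, so are all the edges to $A$.

For part \ref{p.force}, suppose instead that each $a_i$ has color $i$. We show by induction that the exit of $B_h$ has color $\tau_h$. The entry of $B_h$ has a neighbor of color $\tau_{h-1}$, namely $a_{\tau_0}$ or the exit of $B_{h-1}$. If $B_h$ is a switch, this leaves it only the color $\tau_h$. If $B_h$ is a relay, the color $\tau_h=\tau_{h-1}$ must appear on this copy of $K_q$, and only the exit can take it. Thus the exit of $B_N$ has the same color as its neighbor $a_{\tau_N}$, a contradiction.

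For part \ref{p.critical}, let $v$ be a structural end of $e$. Give each $a_i$ color $i$, and color the structural vertices greedily in order of nonincreasing distance from $v$ in $W_m-A$. When a vertex other than $v$ is reached, one of its $q$ neighbors in $W_m$ is still uncolored, so a color is available. The last vertex $v$ has only $q-1$ neighbors in $W_m-e$.
\end{proof}

\subsection{Constructing $G_{k,m}$}
\label{gk}

Let $G_{k,m}$ be obtained from $W_m$ by making $A$ a clique. By part \ref{p.force} of Lemma \ref{setcolor} it is not $q$-colorable. By part \ref{p.critical} it becomes $q$-colorable when an edge of $W_m$ is deleted. If an edge $a_ia_{i'}$ is deleted instead, we color $A$ with $q-1$ colors, so that only $a_i$ and $a_{i'}$ agree, and apply part \ref{p.extend}. There are no isolated vertices, so $G_{k,m}$ is $k$-critical.

\subsection{Coloring subgraphs with fewer colors}
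\label{fewer}

We now study the $(t+1)$-critical subgraphs of $G=G_{k,m}$. For the rest of Section \ref{construct} we assume that
\begin{equation}
\label{range}
4\leq t\leq q-1,\qquad\text{or}\qquad t=3\text{ and }q=4.
\end{equation}

Let $\phi\colon A\to[t]$ be any map, and let $F\subseteq E(G)$. A \emph{$\phi$-coloring} of $F$ is a map $V(G)\to[t]$ which agrees with $\phi$ on $A$ and makes no edge of $F$ monochromatic. We call $F$ a \emph{$\phi$-obstruction} if it has no $\phi$-coloring, but each of its proper subsets has one. Permuting the colors in $\phi$ does not change which sets are obstructions.

\begin{observ}
\label{union}
Let $H$ be a $(t+1)$-critical subgraph of $G$. For each $\phi\colon A\to[t]$ there is a $\phi$-obstruction $F_\phi\subseteq E(H)$, and for any choice of these, $E(H)=\bigcup_\phi F_\phi$.
\end{observ}

\begin{proof}
The sets $F_\phi$ exist because $H$ is not $t$-colorable. Any map $c\colon V(G)\to[t]$ makes an edge of $F_{c|_A}$ monochromatic. So the union forms a subgraph of $H$ which is not $t$-colorable, and this must be all of $H$.
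\end{proof}

The number of maps $\phi$ does not depend on $m$, so it is enough to bound the size of a single obstruction. An edge inside $A$ is either monochromatic under $\phi$ or imposes no condition, so an obstruction containing such an edge consists of that edge alone. We therefore fix $\phi$, and a $\phi$-obstruction $F$ with no edge inside $A$. We say that $F$ \emph{meets} a link if one of its edges has an end there.

For $1\leq h<N$, split $F\setminus\{e_h\}$ into the set $F_h^-$ of edges with an end in $B_1\cup\dots\cup B_h$ and the set $F_h^+$ of edges with an end in $B_{h+1}\cup\dots\cup B_N$. No structural vertex is incident with both sets. Hence any $\phi$-colorings of $F_h^-$ and $F_h^+$ combine into a $\phi$-coloring of $F\setminus\{e_h\}$, using the first on $B_1,\dots,B_h$ and the second on the other links.

\begin{observ}
\label{split}
Let $1\leq h<N$.
\begin{enumerate}
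\item \label{p.interval} If $e_h\notin F$, then $F_h^-$ or $F_h^+$ is empty. Thus the links met by $F$ are consecutive, and $F$ contains all connectors between them.
\item \label{p.signal} If $e_h\in F$, then there is a color $s_h$ such that every $\phi$-coloring of $F_h^-$ gives $s_h$ to the exit of $B_h$, and every $\phi$-coloring of $F_h^+$ gives $s_h$ to the entry of $B_{h+1}$.
\end{enumerate}
\end{observ}

\begin{proof}
If $e_h\notin F$ and both sets are nonempty, they are proper subsets of $F$, and their $\phi$-colorings combine into one of $F$, which is impossible. If $e_h\in F$, both sets have $\phi$-colorings, and every combination of two such colorings must make $e_h$ monochromatic.
\end{proof}

We call $s_h$ the \emph{signal} on $e_h$. We say that $F$ \emph{crosses} $B_h$ if $1<h<N$ and both $e_{h-1}$ and $e_h$ belong to $F$. In that case let $F_h^0$ be the set of the other edges of $F$ with an end in $B_h$, let $x$ and $y$ be the entry and exit of $B_h$, and put
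\[
R_h=\{(c(x),c(y)) : c\text{ is a $\phi$-coloring of }F_h^0\}.
\]

\begin{observ}
\label{cross}
Suppose that $F$ crosses $B_h$, and put $\beta=s_{h-1}$ and $\gamma=s_h$.
\begin{enumerate}
\item \label{p.either} Every pair in $R_h$ has first coordinate $\beta$ or second coordinate $\gamma$.
\item \label{p.each} $R_h$ contains a pair $(\beta,\gamma')$ with $\gamma'\neq\gamma$, and a pair $(\beta',\gamma)$ with $\beta'\neq\beta$.
\item \label{p.switch} If $B_h$ is a switch, then $\beta\neq\gamma$.
\end{enumerate}
\end{observ}

\begin{proof}
A $\phi$-coloring $c$ of $F_h^0$ with $c(x)\neq\beta$ and $c(y)\neq\gamma$ would combine with $\phi$-colorings of $F_{h-1}^-$ and $F_h^+$ into one of $F$. This proves part \ref{p.either}.

For part \ref{p.each}, take a $\phi$-coloring of $F\setminus\{e_{h-1}\}$. This set contains $F_{h-1}^+$, so $x$ has color $\beta$. It contains $F_h^+$ and $e_h$, so the entry of $B_{h+1}$ has color $\gamma$ and $y$ does not. The second pair comes in the same way from $F\setminus\{e_h\}$.

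In a switch we have $x=y$, so part \ref{p.each} gives $\beta=\gamma'\neq\gamma$.
\end{proof}

We come to the central point. Whichever edges have been left out of $F$, a connector can only carry the color of the active vertex to which the adjacent relay is attached.

\begin{lemma}
\label{signal}
If a connector $e_h$ belongs to $F$, then $s_h=\phi(a_{\tau_h})$.
\end{lemma}

\begin{proof}
One end of $e_h$ lies in a relay $B$ of type $(i,i)$, where $i=\tau_h$. Put $\alpha=\phi(a_i)$. The only active vertex with neighbors in $B$ is $a_i$. A $\phi$-coloring of any set of edges within $B\cup\{a_i\}$ remains a $\phi$-coloring if we apply, on $B$ alone, a permutation of the colors which fixes $\alpha$.

Suppose first that $F$ does not cross $B$. By part \ref{p.interval} of Observation \ref{split}, whichever of $F_h^-$ and $F_h^+$ is on the side of $B$ lies within $B\cup\{a_i\}$. This set forces the color $s_h$ on a vertex of $B$, so $s_h$ is fixed by every permutation fixing $\alpha$. Since $t\geq 3$, we get $s_h=\alpha$.

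Now suppose that $F$ crosses $B$. Let $R$, $\beta$ and $\gamma$ be the set of pairs and the two signals for $B$, as in Observation \ref{cross}. We must show that $\beta=\gamma=\alpha$. The roles of the entry and exit are symmetric, so it suffices to show that $\beta=\alpha$. We do this here for $t\geq 4$. The case $t=3$, $q=4$ is Lemma \ref{relay5} below.

Assume $\beta\neq\alpha$, and take $(\beta,\gamma')\in R$ with $\gamma'\neq\gamma$. If $\gamma'\neq\beta$, choose a color $\delta\notin\{\alpha,\beta,\gamma'\}$. Exchanging $\beta$ and $\delta$ on $B$ shows that $(\delta,\gamma')\in R$. If $\gamma'=\beta$, choose $\delta\notin\{\alpha,\beta,\gamma\}$. The same exchange shows that $(\delta,\delta)\in R$. Either pair contradicts part \ref{p.either} of Observation \ref{cross}.
\end{proof}

\subsection{Relays for $k=5$}
\label{g5}

With three colors there need not be a spare color $\delta$. We use instead the fact that a relay has only four vertices.

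\begin{lemma}
\label{relay5}
Let $t=3$ and $q=4$. If $F$ crosses a relay $B_h$ of type $(i,i)$, then $s_{h-1}=s_h=\phi(a_i)$.
\end{lemma}

\begin{proof}
Put $\alpha=\phi(a_i)$, $\beta=s_{h-1}$ and $\gamma=s_h$. Let $x$ be the entry, $y$ the exit, and $u,v$ the inner vertices of the relay, and let $J$ be the graph formed on these four vertices by the edges of $F$. Say that $\beta$ is \emph{forbidden} at $x$, that $\gamma$ is forbidden at $y$, and that $\alpha$ is forbidden at each inner vertex whose edge to $a_i$ belongs to $F$. At most one color is forbidden at each vertex. By Observation \ref{cross}, $J$ is 3-colorable, but has no 3-coloring which avoids the forbidden colors. In particular $J$ is not complete.

Take any nonadjacent pair in $J$. This pair and the two remaining single vertices form three independent classes. Call a color available to a class if it is forbidden at none of its vertices. The pair has at least one available color, and each single vertex has at least two. Hence Hall's condition holds for any one or two of the classes. The three classes cannot be given distinct available colors, so by Hall's theorem some color is available to none of them. This color is forbidden at three or more vertices, one of which is inner, so it is $\alpha$.

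Suppose $\beta\neq\alpha$. Each class contains a vertex at which $\alpha$ is forbidden, so $x$ belongs to the chosen pair, and $\alpha$ is forbidden at each of $y,u,v$. The nonadjacent pair was arbitrary, so $y,u,v$ form a triangle in $J$. But part \ref{p.each} of Observation \ref{cross} provides a 3-coloring of $J$ which avoids the forbidden colors at $y$, $u$ and $v$, and this colors a triangle with two colors. Hence $\beta=\alpha$, and by symmetry $\gamma=\alpha$.
\end{proof}

\noindent This completes the proof of Lemma \ref{signal}.

\subsection{Order of the critical subgraphs of $G_{k,m}$}
\label{order}

\begin{lemma}
\label{short}
For every $\phi\colon A\to[t]$ and every $\phi$-obstruction $F$, fewer than $k^3$ vertices are active or incident with $F$.
\end{lemma}

\begin{proof}
We may assume that $F$ has no edge inside $A$. If $F$ crosses a switch of type $(i,i')$, then by Lemma \ref{signal} the signals on its two sides are $\phi(a_i)$ and $\phi(a_{i'})$. By part \ref{p.switch} of Observation \ref{cross}, these colors are different.

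Suppose that $F$ meets at least $\lambda+1$ relays. By Observation \ref{split} they are consecutive, and $F$ crosses all the switches between them. By Observation \ref{sequence}, the types of these switches include every two distinct elements of $[q]$, in some order. So $\phi$ is injective, which is impossible since $t<q$.

Thus $F$ meets at most $\lambda$ relays, and at most $\lambda+1$ switches. The number of vertices in question is at most
\[
q+\lambda q+(\lambda+1)=(\lambda+1)k<k^3.\qedhere
\]
\end{proof}

\begin{cor}
\label{bounds}
If $5\leq j<k$, every $j$-critical subgraph of $G_{k,m}$ has at most $(j-1)^{k-1}k^3$ vertices. Every $(k-1)$-critical subgraph of $G_{k,m}$ has at most $\binom{k-1}{2}k^3$ vertices.
\end{cor}

\begin{proof}
The first statement follows from Observation \ref{union} and Lemma \ref{short} with $t=j-1$, as there are $t^q$ maps $\phi$.

For the second, let $t=q-1$, which satisfies \eqref{range} for every $k\geq 5$. Let $H$ be a $(t+1)$-critical subgraph, and assume, as we may, that it has more than $k$ vertices. Choose obstructions $F_\phi\subseteq E(H)$, using the same one for maps which differ by a permutation of the colors. We claim that if $\phi$ misses a color $\omega$, then $F=F_\phi$ is a single edge inside $A$.

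Suppose not, so that $F$ has no edge inside $A$. If $F$ meets a switch $v$, take a $\phi$-coloring of the edges of $F$ not incident with $v$. A vertex joined to $v$ by an edge of $F$ is either active, or is colored with the signal on a connector at $v$. By Lemma \ref{signal} its color lies in $\phi(A)$ in both cases. Giving $v$ the color $\omega$ then yields a $\phi$-coloring of $F$, a contradiction.

So $F$ meets no switch, and by Observation \ref{split} it lies within $B\cup\{a_i\}$ for a single relay $B$ of type $(i,i)$. The graph formed by $F$ is then not $t$-colorable, since a $t$-coloring could be permuted to agree with $\phi$ at $a_i$. It is therefore all of $H$. But it has at most $k$ vertices, and this contradiction proves the claim.

Up to permuting colors there are $\binom q2$ maps from $A$ onto $[q-1]$. Observation \ref{union} and Lemma \ref{short} now give the bound.
\end{proof}

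Since $m$ is arbitrary, Corollary \ref{bounds} already answers the question of Ne\v{s}et\v{r}il and R\"odl for every $k\geq 5$. It proves Theorem \ref{main} when $n\equiv -2\pmod k$. The other values of $n$ are obtained in the next section.

\section{Avoiding short cycles}
\label{girth}

Let $G$ and $K$ be $k$-critical graphs, and fix an edge $xy$ of $K$. To \emph{replace} an edge $e=uv$ of $G$ using $K$, delete $e$, add a new copy of $K-xy$, identify $x$ with $u$, and join $y$ to $v$. This is the construction of Haj\'os \cite{hajos}. We write $D_e$ for the copy of $K-xy$ together with the vertex $v$ and the edge $yv$. If $e$ is not replaced, $D_e$ denotes the edge $e$ with its two ends. The first part of the next lemma is well known.

\begin{lemma}
\label{replace}
Let $G'$ be obtained from $G$ by replacing any set of edges using $K$.
\begin{enumerate}
\item \label{p.hajos} $G'$ is $k$-critical.
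\item \label{p.project} If $j\geq 4$, every $j$-critical subgraph of $G'$ lies either in a single $D_e$, or in $\bigcup_{e\in E(H)}D_e$ for some $j$-critical subgraph $H$ of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $K-xy$ is $(k-1)$-colorable, and all its $(k-1)$-colorings give $x$ and $y$ the same color. So a coloring of the ends $u,v$ of $e$ extends to a $(k-1)$-coloring of $D_e$ exactly when their colors differ. It follows that $G'$ is not $(k-1)$-colorable. If $f$ is any edge of $D_e$, then $D_e-f$ has a $(k-1)$-coloring in which $u$ and $v$ agree. This is clear if $f$ is the edge at $v$, and otherwise we take a $(k-1)$-coloring of $K-f$ and give $v$ the color of $x$. Thus a $(k-1)$-coloring of $G-e$, in which $u$ and $v$ necessarily agree, extends to $G'-f$. As $G'$ has no isolated vertices, part \ref{p.hajos} follows.

For part \ref{p.project}, let $H'$ be a $j$-critical subgraph of $G'$, and put $t=j-1\geq 3$. Let $D'_e$ be the spanning subgraph of $D_e$ whose edges are those belonging to $H'$. If some $D'_e$ is not $t$-colorable, then $H'$ lies in $D_e$. So assume that every $D'_e$ is $t$-colorable. The vertex $v$ has at most one neighbor in $D'_e$ and $t\geq 3$, so $v$ can be recolored to differ from $u$. By permuting colors, we see that any two distinct colors at $u$ and $v$ extend to a $t$-coloring of $D'_e$.

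Call $e=uv$ \emph{tight} if no $t$-coloring of $D'_e$ gives $u$ and $v$ the same color. A map $V(G)\to[t]$ which is proper on the tight edges would extend to every $D'_e$, and so would give a $t$-coloring of $H'$. Hence the tight edges contain a $j$-critical subgraph $H$ of $G$. Now $\bigcup_{e\in E(H)}D'_e$ is not $t$-colorable, and all its edges belong to $H'$. Since $H'$ is critical, it lies in this union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $n\geq k^2+k$, choose $0\leq r\leq k-1$ with $r\equiv-(n+2)\pmod k$. Then $n+2-r(k-1)$ is a multiple of $k$ and is at least $3k$, so it equals $(m+1)k$ for some $m\geq 2$. Replace $r$ edges of $G_{k,m}$ using $K_k$. Each replacement adds $k-1$ vertices, so the result is a $k$-critical graph on $n$ vertices. By Lemma \ref{replace}, the bounds of Corollary \ref{bounds} hold for this graph after adding $(k-1)^2$ to each. Finally,
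\[
\binom{k-1}{2}k^3+(k-1)^2<\frac{k^5}{2}
\qquad\text{and}\qquad
(k-2)^{k-1}k^3+(k-1)^2<k^{k+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.girth}]
Erd\H{o}s \cite{erdos} proved that there are graphs of girth $>\ell$ and chromatic number at least $k$. Let $K$ be a $k$-critical subgraph of such a graph, and let $G'$ be obtained from $G_{k,m}$ by replacing every edge using $K$. A cycle of $G'$ which lies in one $D_e$ lies in a copy of $K$, and so has length $>\ell$. Any other cycle contains a path through some $D_e$ between the two ends of $e$. This path consists of an $x$--$y$ path in $K-xy$ and one more edge, so it too has length $>\ell$.

By Lemma \ref{replace}, $G'$ is $k$-critical. By the same lemma and Corollary \ref{bounds}, the critical subgraphs named in the theorem have at most $C=M+\binom M2\abs{V(K)}$ vertices, where $M=k^{k+2}$. This does not depend on $m$.
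\end{proof}

\noindent For $\ell=3$ we may take $K$ to be one of the triangle-free critical graphs of \cite{pegden}, and the construction is then explicit.

\section{Further Questions}
\label{Qs}

Table \ref{gtable} shows the growth of $g_{j,k}(n)$. The first row is due to Gallai \cite{gallai} and to Shapira and Thomas \cite{st}, and the bounded entries come from Theorem \ref{main}. The problem of Ne\v{s}et\v{r}il and R\"odl is the diagonal $j=k-1$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{c|ccccc}
 & $k=4$ & $k=5$ & $k=6$ & $k=7$ & $\cdots$\\
\hline
$j=3$ & $\Theta(\log n)$ & $\Theta(\log n)$ & $\Theta(\log n)$ & $\Theta(\log n)$ & $\cdots$\\
$j=4$ & & $O(1)$ & ? & ? & $\cdots$\\
$j=5$ & & & $O(1)$ & $O(1)$ & $\cdots$\\
$j=6$ & & & & $O(1)$ & $\cdots$\\
$\vdots$ & & & & & $\ddots$
\end{tabular}
\end{center}
\caption{The growth of $g_{j,k}(n)$ for fixed $j$ and $k$.\label{gtable}}
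\end{table}

Only the row $j=4$ is incomplete.

\begin{question}
Let $k\geq 6$. Does every large $k$-critical graph contain a large 4-critical subgraph?
\end{question}

\noindent Our argument does not extend to this case. When $k\geq 6$ a relay has three inner vertices $u,v,w$. Keep the edge $uv$, the edges from $u$ and $v$ to the entry, to the exit and to $w$, and the edge $wa_i$. In any 3-coloring the entry and exit then share a color different from that of $a_i$. So this subgraph of the relay acts like a switch, and can carry signals other than the color of $a_i$.

It would also be interesting to know the smallest bound which can replace $k^5/2$ in Theorem \ref{main}. We have not tried to optimize it. The theorem of Stiebitz quoted in the introduction shows that the $(k-1)$-critical subgraphs cannot all be copies of $K_{k-1}$.

Finally, all but $k-1$ vertices of $G_{k,m}$ have degree $k-1$, the least possible in a $k$-critical graph. However, the proof depends on the same active set being attached along the entire chain, so the degrees of the active vertices grow with $m$.

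\begin{question}
Fix $k\geq 5$ and $\Delta$. Does every large $k$-critical graph of maximum degree at most $\Delta$ contain a large $(k-1)$-critical subgraph?
\end{question}

\end{document}
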